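\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{coro}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\newtheorem*{ques}{Open questions}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fat}{Fatou}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\Adm}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fatou set and real locus of surface automorphisms]{Automorphisms of rational and Enriques surfaces whose real locus lies in the Fatou set}
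\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct automorphisms of positive entropy of real rational surfaces whose whole real locus lies in the Fatou set. The surface is $\P^1\times\P^1$ blown up at ten non-real points, the least possible number. Every Diophantine rotation of the real torus occurs, and some of the examples are defined over $\Q$. We also give examples on Enriques surfaces. Together with Cao's K3 examples, this determines the classes of surfaces on which the phenomenon occurs. Finally, on K3 and Enriques surfaces, we rule out real spheres and projective planes in the Fatou set for almost every rotation angle.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Mo}, Moncet constructed a real birational transformation of $\P^1\times\P^1$, of dynamical degree greater than $1$, whose Fatou set contains the real torus. He also proved that a component of the real locus which lies in the Fatou set of a transformation of infinite order is a torus, a sphere, a projective plane or a Klein bottle. He asked whether the transformation in his example can be an automorphism, and whether the last three topological types occur.

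Cao \cite{Cao} recently answered the first question with a projective K3 surface, whose real locus consists of two tori. On a K3 surface every birational transformation is regular. On a rational surface there is a further difficulty: the indeterminacy must remain removable by finitely many blow-ups while the rotation vector varies. The rotation domains found on rational surfaces by McMullen \cite{McM} and by Bedford and Kim \cite{BK} come instead from linearization at fixed points. Krikorian \cite{Kr} obtained rotation domains without fixed points for H\'enon maps, but these maps are not automorphisms of a compact surface. Here we treat rational and Enriques surfaces.

\begin{defi}
The \emph{Fatou set} $\Fat(f)$ of an automorphism $f$ of a smooth projective surface $X$ is the largest open subset of $X(\C)$ on which $(f^n)_{n\in\Z}$ is a normal family. The \emph{entropy} of $f$ is its topological entropy on $X(\C)$, which equals the logarithm of its dynamical degree.
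\end{defi}

Put $\T^2=(\R/2\pi\Z)^2$ and $\Rot_\alpha(\theta)=\theta+\alpha$. We write $\|x\|$ for the distance from $x\in\R$ to $2\pi\Z$, and $|k|=|k_1|+|k_2|$ for $k\in\Z^2$.

\begin{defi}
For $\gamma>0$, let $\Adm_\gamma$ be the set of $\alpha\in\R^2$ such that
\[
\|k\cdot\alpha\|\geq\gamma\, e^{-\sqrt{|k|}}\qquad\text{for all }k\in\Z^2\setminus\{0\}.
\]
A vector is \emph{admissible} if it belongs to some $\Adm_\gamma$. A vector, or a real number, is \emph{Diophantine} if it satisfies a lower bound of the form $c|k|^{-A}$ instead.
\end{defi}

Diophantine vectors are admissible and have full measure. Our main result, proved in Section \ref{sec-rat}, makes Moncet's transformation an automorphism after finitely many blow-ups away from the real locus.

\begin{main}\label{thA}
Let $\alpha\in\R^2$ be admissible and let $N\geq5$. There exist a real surface $X$, obtained by blowing up $N$ pairs of conjugate non-real points of $\P^1\times\P^1$, and a real automorphism $f$ of $X$ such that:
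\begin{enumerate}
\item $f$ has positive entropy;
\item on $X(\R)\simeq\T^2$, the map $f$ is real-analytically conjugate to $\Rot_\alpha$;
\item $X(\R)\subset\Fat(f)$.
\end{enumerate}
The bound $N\geq5$ is sharp: a rational surface whose real locus is a torus and which has an automorphism of positive entropy has Picard number at least $12$ over $\C$.
\end{main}

In \cite{Mo} and \cite{Cao} the parameters are chosen so as to cancel the correction term in a KAM theorem, which gives no control on the field of definition. In our family the rotation vector is given exactly by elliptic integrals, and this leads to arithmetic examples.

\begin{main}\label{thB}
For $N=5$ and a suitable admissible $\alpha$, the surface $X$ and the automorphism $f$ of Theorem \ref{thA} can be defined over $\Q$.
\end{main}

Section \ref{sec-other} deals with non-rational surfaces.

\begin{main}\label{thC}
For every admissible $\alpha$, there is a real Enriques surface $X$, whose real locus is a torus, with a real automorphism $f$ satisfying (1), (2) and (3).
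\end{main}

\begin{coro}
A smooth real projective surface with a real automorphism $f$ of positive entropy such that $\emptyset\neq X(\R)\subset\Fat(f)$ is birational over $\C$ to the plane, to a K3 surface or to an Enriques surface. All three cases occur.
\end{coro}

We do not settle Moncet's question on the other topological types. We do show that, on K3 and Enriques surfaces, spheres and projective planes behave very differently from tori.

\begin{main}\label{thD}
Let $f$ be a real automorphism of a real projective K3 or Enriques surface $X$. Let $S\subset\Fat(f)$ be a component of $X(\R)$ which is a sphere or a projective plane. Suppose that $f$ has a fixed point on $S$ with multipliers $e^{\pm i\theta}$, where $\theta$ is Diophantine. Then $e^{i\theta}$ is algebraic. In particular, almost no angle $\theta$ occurs.
\end{main}

\begin{rema}
The use of KAM theory on the real torus, followed by complexification, is Moncet's. The proof of Theorem \ref{thC} follows the strategy of \cite{Cao}, a degeneration followed by a degree argument, in a different family. Constructing automorphisms by placing base points on an invariant curve of arithmetic genus one is a known method; see \cite{McM,Bl,Di}. Equation \eqref{Q4} below is, up to normalization, the Jacobi form \cite{Hi} of Adler's lattice equation \cite{Ad}; we verify directly the properties that we need.
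\end{rema}

\begin{ques}\leavevmode
\begin{enumerate}
\item If the dynamical degree is greater than $1$, must a component of $X(\R)$ contained in the Fatou set be a torus?
\item Are there K3 or Enriques examples over a number field?
\end{enumerate}
\end{ques}

\section{An automorphism of a rational surface}\label{sec-rat}

\subsection{Conjugacy to a rotation}

Let $B_r=\{\theta\in\C^2:\max_j|\operatorname{Im}\theta_j|<r\}$, and let $\|\cdot\|_r$ be the supremum norm on $B_r$. The following lemma is a variant of the classical theorem of Arnold, Moser and Herman \cite{Ar,He}. We need a threshold that is uniform on $\Adm_\gamma$, so a proof is given in the appendix.

\begin{lemm}\label{kam}
For every $\gamma>0$ there is $\eps_0(\gamma)>0$ with the following property. Let $\alpha\in\Adm_\gamma$, and let $g$ be a diffeomorphism of $\T^2$ with a lift $\id+\alpha+u$, where $u$ is periodic, holomorphic on $B_1$, and satisfies $\|u\|_1\leq\eps_0(\gamma)$. If $\int u\,dm=0$ for some $g$-invariant probability measure $m$, then $g$ is real-analytically conjugate to $\Rot_\alpha$.
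\end{lemm}

Suppose that a diffeomorphism of $\T^2$ preserves a probability measure $m$, and let $G=L+v$ be a lift, with $L\in\mathrm{GL}_2(\Z)$ and $v$ periodic. We call $[G]=L+\int v\,dm$ its \emph{affine part}. For two such maps, $G\circ G'=LL'+Lv'+v\circ G'$. Since $m$ is invariant, this gives
\begin{equation}\label{hom}
[G\circ G']=[G]\circ[G'].
\end{equation}

The next lemma spares us any computation of degrees.

\begin{lemm}\label{entropy}
Let $X$ be a real rational or Enriques surface with no nonzero holomorphic vector field. Let $f$ be a real automorphism which is real-analytically conjugate on $X(\R)\simeq\T^2$ to $\Rot_\alpha$, with $\alpha$ admissible. Then $X(\R)\subset\Fat(f)$, and $f$ has positive entropy.
\end{lemm}

\begin{proof}
As in \cite[Proposition 1.2]{Mo}, the conjugacy extends to a biholomorphism from $B_r/2\pi\Z^2$ onto a neighbourhood of $X(\R)$, for some $r>0$. By analytic continuation it still conjugates $\Rot_\alpha$ to $f$. Hence $X(\R)\subset\Fat(f)$.

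The orbit of a real point is dense in $X(\R)$, and therefore Zariski dense in $X$. Suppose that the entropy is zero. If $f^*$ has finite order on $H^2(X,\R)$, then an iterate of $f$ lies in $\Aut^0(X)$, which is trivial. Otherwise $f$ is parabolic. It then preserves a genus one fibration \cite{Gi,Can}, and acts with finite order on its base because $X$ is rational or Enriques \cite[proof of Proposition 3.6]{CF}; see also \cite[\S2]{CD}. In both cases no orbit is Zariski dense.
\end{proof}

\subsection{Explicit construction of an automorphism}\label{construction}

Give $\P^1$ the real structure $z\mapsto1/\bar z$, which a Cayley transformation identifies with the usual one. The real locus of $\P^1\times\P^1$ is then $\T^2$, through $(z,w)=(e^{i\theta_1},e^{i\theta_2})$. Throughout this section $\kappa<0$ is close to $0$, and
\begin{equation}\label{param}
p=\kappa^3+\kappa^2-\kappa>0,\qquad \mu=i\sqrt p .
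\end{equation}
Let $D$ be the curve of bidegree $(2,2)$ defined by
\[
\Phi(z,w)=(1-p)zw+\kappa(z^2+w^2)-\kappa\mu-\kappa\bar\mu z^2w^2 .
\]
On $\T^2$ the function $\Phi/zw$ is real and close to $1$, so $D$ is a real curve without real points. The discriminant of $\Phi$ with respect to $z$ is
\begin{equation}\label{disc}
P(w)=4\kappa^2\bar\mu\,w^4+\big((1-p)^2-4\kappa^2(1+p)\big)w^2+4\kappa^2\mu .
\end{equation}
It has four simple roots, so $D$ is smooth of genus one. Let $s(z,w)=(w,z)$, and let $j$ be the involution of $D$ that exchanges the two points with a given $w$. Both involutions have fixed points on $D$, so $t=s\circ j$ is a translation of $D$.

Consider the two forms of tridegree $(1,1,1)$
\[
R_0(x,y,x')=xx'+\kappa y(x+x')+\mu,\qquad
R_1(x,y,x')=y+\kappa(x+x')+\bar\mu xyx'.
\]

\begin{lemm}\label{triples}
The common zeros of $R_0$ and $R_1$ in $(\P^1)^3$ are the triples such that $(x,y)\in D$ and $t(x,y)=(y,x')$. Moreover, $t^5=\id$.
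\end{lemm}

\begin{proof}
The resultant of $R_0$ and $R_1$ with respect to $x'$ is
\begin{equation}\label{res}
(x+\kappa y)(y+\kappa x)-(\kappa+\bar\mu xy)(\kappa xy+\mu)=\Phi(x,y).
\end{equation}
The four factors span the forms of bidegree $(1,1)$, since $\kappa^2\neq1,p$, so they have no common zero. There is thus exactly one solution $x'$ above each point of $D$, and none above other points. If $x,x'$ are the two roots of $\Phi(\cdot,y)$ for a general $y$, then
\[
x+x'=-\frac{(1-p)y}{\kappa(1-\bar\mu y^2)},\qquad xx'=\frac{y^2-\mu}{1-\bar\mu y^2},
\]
and substitution gives $R_0=R_1=0$. This proves the first assertion.

Let $x^2=\mu$, and repeat the sequence $0,\ x,\ -x/\kappa,\ x/\kappa,\ -x$ periodically. On three consecutive terms $R_0$ vanishes, and $R_1$ equals either $0$ or $\pm x(\kappa^3+\kappa^2-\kappa-p)/\kappa^2$. The latter is zero by \eqref{param}. So the translation $t^5$ has a fixed point.
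\end{proof}

For $|\tau|=1$, define $z'$ as a function of $(z,w)$ by
\begin{equation}\label{Q4}
R_0(z,w,z')+\tau R_1(z,w,z')=0,
\end{equation}
and put $I_\tau(z,w)=(z',w)$ and $F_\tau=s\circ I_\tau$. Explicitly,
\begin{equation}\label{Ftau}
F_\tau(z,w)=\Big(w,\,-\frac{bz+c}{az+b}\Big),\qquad
a=1+\bar\mu\tau w,\quad b=\kappa(w+\tau),\quad c=\tau w+\mu .
\end{equation}
Equation \eqref{Q4} is symmetric in $z,z'$ and invariant under the real structure. Hence $I_\tau$ is a real birational involution.

For an effective divisor $E$ on $D$, let $X(E)$ be the surface obtained by blowing up its points. A multiple point is blown up repeatedly on the strict transform of $D$. Let $V_\tau$ be the divisor $D\cap\{z=\tau\}$, and put $Z_\tau=t(V_\tau)$.

\begin{lemm}\label{step}
The map $F_\tau$ preserves the form $\eta=dz\wedge dw/\Phi$ and restricts to $t$ on $D$. It lifts to an isomorphism $X(Z_\tau)\to X(t^{-3}Z_\tau)$.
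\end{lemm}

\begin{proof}
By Lemma \ref{triples}, $I_\tau$ restricts to $j$ on $D$. On a general line $w=\mathrm{const}$ it exchanges the two poles of $dz/\Phi$, whose residues are opposite. So $I_\tau^*\eta=-\eta$. Since also $s^*\eta=-\eta$, the first two assertions follow.

As $\kappa\to0$, the quadratic form
\[
\Delta_\tau(w)=b^2-ac=(\kappa^2-\bar\mu\tau^2)w^2+(2\kappa^2-1-p)\tau w+\kappa^2\tau^2-\mu
\]
tends to $-\tau w$. It therefore has two simple conjugate roots, one near $0$ and one near $\infty$. Away from the two corresponding lines, $I_\tau$ is regular. Near the first line, in the coordinates $\xi=z+b/a\in\P^1$ and $v=\Delta_\tau/a^2$, it reads $(\xi,v)\mapsto(v/\xi,v)$. This map becomes regular after blowing up the origin. Thus $I_\tau$ lifts to an automorphism of the blow-up of two conjugate points, namely those where \eqref{Q4} holds for every $z'$. The identity
\[
R_0(z,w,z')+\tau R_1(z,w,z')=R_0(\tau,z,w)+z'R_1(\tau,z,w)
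\]
and Lemma \ref{triples} show that these two points form $Z_\tau$.

So $F_\tau$ lifts to an isomorphism $X(Z_\tau)\to X(sZ_\tau)$. The divisor $sV_\tau$ is invariant under $j$, whence $sV_\tau=t^{-1}V_\tau$. Finally $st=t^{-1}s$ gives $sZ_\tau=t^{-2}V_\tau=t^{-3}Z_\tau$.
\end{proof}

In a composition of maps $F_\tau$, the pair of points created at one step can thus be removed four steps later, by using the same $\tau$ again. Since $t^5=\id$, it can also be removed fourteen steps later. We use both possibilities.

For $\varphi=(\varphi_0,\varphi_1,\varphi_2)\in\R^3$, put $\tau_n=-e^{-i\varphi_{\ell(n)}}$, where
\[
\ell(n)=\begin{cases}
1&\text{if } n\equiv14,18,22,26,30 \pmod{30},\\
2&\text{if } n\equiv4,8,12,16,20 \pmod{30},\\
0&\text{otherwise,}
\end{cases}
\]
and define
\[
f_\varphi=F_{\tau_{30}}\circ\cdots\circ F_{\tau_2}\circ F_{\tau_1}.
\]

\begin{prop}\label{auto}
The map $f_\varphi$ fixes $D$ pointwise, and lifts to a real automorphism of $X(E_0)$, where
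\[
E_0=Z_{\tau_1}+t^{-1}Z_{\tau_2}+t^{-2}Z_{\tau_3}+t^{-3}Z_{\tau_4}+t^{-3}Z_{\tau_{14}} .
\]
If $\varphi_1\not\equiv\varphi_2\pmod{2\pi}$, then $E_0$ consists of five distinct pairs of conjugate points, and $X(E_0)$ has no nonzero holomorphic vector field.
\end{prop}

\begin{proof}
On $D$ we have $f_\varphi=t^{30}=\id$. Define a permutation $\sigma$ of $\Z$ by $\sigma(m)=m+14$ if $10\mid m$, and $\sigma(m)=m+4$ otherwise. One checks that $\ell\circ\sigma=\ell$, so $\tau_{\sigma(m)}=\tau_m$. Put
\[
E_n=\sum_{m\leq n<\sigma(m)}t^{\,n+1-\sigma(m)}Z_{\tau_m}.
\]
For $n=0$ the indices are $m=-3,-2,-1,-10,0$, which gives the divisor in the statement. By periodicity, $E_{30}=E_0$. The divisor $E_{n-1}$ contains $Z_{\tau_n}$, as the term with $\sigma(m)=n$. Since $t^5=\id$, we have
\[
E_n=t(E_{n-1}-Z_{\tau_n})+t^{-3}Z_{\tau_n}.
\]
By Lemma \ref{step}, $F_{\tau_n}$ therefore lifts to a real isomorphism $X(E_{n-1})\to X(E_n)$. Composing these isomorphisms proves the first assertion.

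Let $C=D\cap\{|z|=1\}$. As $D(\R)$ is empty, $C$ is the fixed set of the antiholomorphic involution obtained by composing $sjs$ with the real structure. So $C$ is a coset of a subgroup of the translation group of $D$. If $t^iC$ met $C$ for some $i\not\equiv0\pmod5$, we would get $t^iC=C$, and then $t^{-1}C=C$. This is impossible, because $t^{-1}C=D\cap\{|w|=1\}$. Now each $V_\tau$ consists of two points of $C$, and $\tau_4\neq\tau_{14}$. Hence the ten points are distinct.

A vector field on $X(E_0)$ descends to a field $v_1(z)\partial_z+v_2(w)\partial_w$ vanishing at these points. Both projections of $D$ have degree $2$, so each $v_i$ has at least five zeros, and is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

The maps $F_\tau$ are diffeomorphisms of $\T^2$, and they preserve the probability measure $m$ proportional to $|\eta|$. Write $\tau=-e^{-ix}$ with $x\in\R$, and put
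\[
L(\theta_1,\theta_2)=(\theta_2,\theta_2-\theta_1),\qquad e_2=(0,1).
\]
As $\kappa\to0$, the map \eqref{Ftau} tends to $(w,-\tau w/z)$. It thus has a lift $G_x$, depending analytically on $x$, which tends to $L-xe_2$. The convergence is uniform on every strip $B_r$, and uniform in $x$. The first coordinate of $G_x$ is exactly $\theta_2$, so
\[
[G_x]=L-\rho(x)e_2
\]
for a continuous function $\rho$ with $\rho(x+2\pi)=\rho(x)+2\pi$. In particular $\rho$ is surjective.

The matrix $L$ has order $6$, and $\sum_{n=1}^{30}L^{-n}=0$. For $n\equiv0,2,4\pmod6$, the vector $L^{-n}e_2$ equals $(0,1)$, $(-1,-1)$, $(1,0)$ respectively. Summing over $1\leq n\leq30$, we get
\[
\sum_{\ell(n)=1}L^{-n}e_2=(-1,0),\qquad \sum_{\ell(n)=2}L^{-n}e_2=(0,-1).
\]
Let $G$ be the lift of $f_\varphi$ obtained by composing the thirty lifts. By \eqref{hom},
\begin{equation}\label{beta}
[G]=\id+\beta(\varphi),\qquad
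\beta(\varphi)=\big(\rho(\varphi_1)-\rho(\varphi_0),\ \rho(\varphi_2)-\rho(\varphi_0)\big).
\end{equation}
Since $G$ tends to a translation, $\|G-[G]\|_1$ tends to $0$ with $\kappa$, uniformly in $\varphi$.

\begin{prop}\label{criterion}
For every $\gamma>0$ there is $\kappa_0>0$ such that, if $-\kappa_0<\kappa<0$ and $\beta(\varphi)\in\Adm_\gamma$, then $X(E_0)$ and $f_\varphi$ satisfy (1), (2) and (3) of Theorem \ref{thA}, with $N=5$ and $\alpha=\beta(\varphi)$.
\end{prop}

\begin{proof}
Lemma \ref{kam} gives (2). The two coordinates of an admissible vector are distinct modulo $2\pi$, so $\varphi_1\not\equiv\varphi_2$. Proposition \ref{auto} and Lemma \ref{entropy} give the rest.
\end{proof}

The map $\beta$ is surjective, so this proves the existence statement for $N=5$. For $N>5$, blow up further pairs of conjugate points of $D$; these points are fixed by $f_\varphi$.

For the sharpness, let $f$ be an automorphism of positive entropy of a rational surface $X$. There is a nonzero class $v\in H^2(X,\R)$ with $f^*v=\lambda v$ and $\lambda>1$. Then $v^2=v\cdot K_X=0$, and $v$ is not proportional to $K_X$. The Hodge index theorem gives $K_X^2<0$, so the Picard number $10-K_X^2$ is at least $11$. If $X(\R)$ is a torus, the Picard number is even, because $\chi(X(\C))\equiv\chi(X(\R))\pmod2$. \qed

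\subsection{Proof of Theorem \ref{thB}}

We first compute $\rho$. On the unit circle, $P(\tau)/\tau^2$ is real and close to $1$. Let $\sqrt{P(\tau)}$ denote the square root close to $\tau$.

\begin{lemm}\label{flux}
With $\tau=-e^{-ix}$, the form $d\rho$ is a nonzero constant multiple of $d\tau/\sqrt{P(\tau)}$.
\end{lemm}

\begin{proof}
By \eqref{res} and \eqref{Ftau}, $\partial z'/\partial\tau=-\Phi/(az+b)^2$. Hence
\[
\rho'(x)=\int_{\T^2}\frac{\tau}{z'}\frac{\partial z'}{\partial\tau}\,dm
=\Big(\int_{\T^2}\eta\Big)^{-1}\int_{\T^2}\frac{\tau\,dz\wedge dw}{(az+b)(bz+c)} .
\]
For $|w|=1$, the only pole in $|z|<1$ is $-b/a$, with residue $-\tau/\Delta_\tau(w)$. The polynomial $\Delta_\tau$ has one root in $|w|<1$, and its discriminant equals $P(\tau)$ by \eqref{disc}. A second residue computation shows that $\rho'(x)$ is a nonzero constant times $\tau/\sqrt{P(\tau)}$.
\end{proof}

Transcendence theory will give Diophantine values of $\beta$, but with constants that depend on $\kappa$. The next lemma recovers a constant that does not.

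\begin{lemm}\label{multiple}
There is $\gamma_0>0$ such that every Diophantine $\beta\in\R^2$ has an odd multiple in $\Adm_{\gamma_0}$.
\end{lemm}

\begin{proof}
Put $\delta_k=\gamma_0e^{-\sqrt{|k|}}$, with $\gamma_0$ so small that $\sum_{k\neq0}\delta_k<\pi/4$. By equidistribution, the set $N_k=\{n\geq1:\|nk\cdot\beta\|<\delta_k\}$ has density $\delta_k/\pi$.

Suppose that $\|k\cdot\beta\|\geq c|k|^{-A}$ for all $k\neq0$. Two distinct elements $n,n'$ of $N_k\cup\{0\}$ satisfy $c(|n-n'||k|)^{-A}<2\delta_k$. So for every $M\geq1$,
\[
\tfrac1M\#(N_k\cap[1,M])\leq|k|(2\delta_k/c)^{1/A}.
\]
The right side is summable over $k$. By dominated convergence, $\bigcup_kN_k$ has upper density less than $1/4$. It therefore misses some odd positive integer.
\end{proof}

Fix a rational $\kappa$ to which Proposition \ref{criterion} applies with $\gamma=\gamma_0$. Let $K=\Q(\mu)$, an imaginary quadratic field, and let $U=\{\tau\in K:|\tau|=1\}$. The Cayley transformation $\xi\mapsto(\xi-\mu)/(\xi+\mu)$ maps $\P^1(\Q)$ onto $U$. If all the $\tau_n$ lie in $U$, then in this coordinate $f_\varphi$ and $E_0$ are defined over $K\cap\R=\Q$. It remains to find such parameters with $\beta(\varphi)\in\Adm_{\gamma_0}$.

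Let $\mathcal E$ be the smooth genus one curve $y^2=P(\tau)$ over $K$, and let $q\mapsto q^*$ be the involution $y\mapsto-y$. Let $\Gamma\subset\mathcal E(\C)$ be the loop $y=\sqrt{P(\tau)}$, $|\tau|=1$. We choose successively $q_0,q_1,q_2\in\Gamma$ above points of $U$ so that, for $i=1,2$:
\begin{itemize}
\item $q_i$ is not defined over $K(q_0,\dots,q_{i-1})$;
\item $q_i-q_i^*$ is not a torsion point of the Jacobian of $\mathcal E$.
\end{itemize}
By Hilbert's irreducibility theorem, infinitely many points satisfy the first condition. The second excludes only finitely many of them, since the Jacobian has finitely many torsion points of degree at most $2$ over $K$.

The points $q_1-q_0$ and $q_2-q_0$ are independent over $\Z$. Indeed, suppose that $k_1(q_1-q_0)+k_2(q_2-q_0)=0$. Conjugating over $K(q_0,q_1)$ and subtracting gives $k_2(q_2-q_2^*)=0$, so $k_2=0$. In the same way $k_1=0$.

Choose $\varphi$ so that $q_i$ lies above $-e^{-i\varphi_i}$. By \eqref{beta} and Lemma \ref{flux},
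\[
\beta(\varphi)=\frac{2\pi}{\omega}(u_1,u_2),\qquad
u_i=\int_{q_0}^{q_i}\frac{d\tau}{y},\quad \omega=\int_\Gamma\frac{d\tau}{y},
\]
where the integrals are taken along $\Gamma$, oriented by $x$. The numbers $u_1,u_2,\omega$ are elliptic logarithms of algebraic points, and they are linearly independent over $\Q$. A theorem of David and Hirata-Kohno \cite{DH} states that a nonzero integer combination of fixed elliptic logarithms of algebraic points, with coefficients bounded by $M\geq2$, has modulus at least $M^{-A}$, where $A$ does not depend on $M$. Hence $\beta(\varphi)$ is Diophantine. By Lemma \ref{multiple}, $n\beta(\varphi)\in\Adm_{\gamma_0}$ for some odd $n$.

Consider the endomorphism of $\mathcal E$ that sends $q$ to the point linearly equivalent to $\frac{n+1}2q-\frac{n-1}2q^*$. It is defined over $K$, and it multiplies $d\tau/y$ by $n$. It commutes with $q\mapsto q^*$, so it descends to a rational function of $\tau$ with coefficients in $K$. It also commutes with the real structure $(\tau,y)\mapsto(1/\bar\tau,\bar y/\bar\tau^2)$, whose fixed set is $\Gamma\cup\Gamma^*$. This rational function therefore preserves the unit circle and the set $U$, and multiplies $d\rho$ by $\pm n$. Applying it to our three parameters replaces $\beta(\varphi)$ by $\pm n\beta(\varphi)$ modulo $2\pi\Z^2$. Proposition \ref{criterion} now applies. \qed

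\section{Non-rational surfaces}\label{sec-other}

\subsection{A family of Enriques surfaces}

Write $x_j=e^{i\theta_j}$ for the coordinates of $(\P^1)^3$, with the real structure $x_j\mapsto1/\bar x_j$. For $a\in\R^2$ and $\eps>0$, put
\[
H=\cos\theta_3+\eps(u_1+u_2),\qquad
u_j=\cos a_j\sin\theta_3\cos\theta_j+\sin a_j\sin\theta_j .
\]
The equation $x_1x_2x_3H=0$ defines a real surface $Y$ of tridegree $(2,2,2)$. It is invariant under $\iota(x_1,x_2,x_3)=(1/x_1,1/x_2,-x_3)$, since $H\circ\iota=-H$.

\begin{lemm}\label{smooth}
Suppose that $\eps$ is smaller than an absolute constant, and that $a_1\not\equiv\pm a_2\pmod\pi$. Then $Y$ is smooth and $\iota$ acts freely on $Y$.
\end{lemm}

\begin{proof}
Let $u_j'=\partial u_j/\partial\theta_j$. We have
\[
u_j^2+u_j'^2=1-\cos^2a_j\cos^2\theta_3,\qquad
u_j\cos\theta_j-u_j'\sin\theta_j=\cos a_j\sin\theta_3 .
\]
At a singular point in $(\C^*)^3$ we would have $u_j'=0$, so $|u_j|\leq1+|\cos\theta_3|$. The equation $H=0$ then gives $\cos\theta_3=O(\eps)$. Thus $u_j^2$ and $\sin^2\theta_3$ are close to $1$, and $\cos\theta_j=O(1)$. But then $\partial H/\partial\theta_3=-\sin\theta_3+O(\eps)$ is not zero.

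For $x_3\in\{0,\infty\}$ and $x_1,x_2\in\C^*$, the equation restricts to
\[
1\pm i\eps(\cos a_1\cos\theta_1+\cos a_2\cos\theta_2)=0 .
\]
At a critical point of the left side, $|\cos a_j\cos\theta_j|\leq1$ for $j=1,2$, so the equation fails. This also shows that the fixed points of $\iota$, where $x_1,x_2=\pm1$ and $x_3\in\{0,\infty\}$, are not on $Y$.

If $x_j\in\{0,\infty\}$ for exactly one $j\in\{1,2\}$, the equation restricts, up to a unit, to one of the binary quadratic forms
\[
Q_j^\pm(x_3)=(x_3^2-1)\cos a_j\pm2x_3\sin a_j .
\]
These have discriminant $4$, hence simple roots. Finally, let $x_1,x_2\in\{0,\infty\}$. The derivatives of the equation in these two directions are nonzero multiples of $Q_2^\pm$ and $Q_1^\pm$. These two forms have a common root only if they are proportional, which forces $a_1\equiv\pm a_2\pmod\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thC} and of the corollary}

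Let $\alpha\in\Adm_\gamma$. Choose a closed square $\mathcal Q$ centred at $\alpha/2$ on which $a_1\not\equiv\pm a_2\pmod\pi$. For $a\in\mathcal Q$ and $\eps$ small, $Y$ is a K3 surface and $X=Y/\iota$ is a real Enriques surface.

By the implicit function theorem, $Y(\R)$ consists of two tori $T_\pm$, which are the graphs of functions $\theta_3=\pm\pi/2+O(\eps)$ of $\theta=(\theta_1,\theta_2)$. These functions extend holomorphically to $B_1$, with the same estimate. The involution $\iota$ exchanges $T_+$ and $T_-$. No point of $Y$ is sent by $\iota$ to its conjugate, since $1/\bar x_3=-x_3$ has no solution. Hence $X(\R)\simeq T_+$.

The projection of $Y$ that forgets $x_j$ has degree $2$. Its deck involution $\sigma_j$ is regular, because $Y$ is a K3 surface. It is real and commutes with $\iota$. Let $f$ be the automorphism of $X$ induced by $\sigma_1\sigma_2\sigma_3\iota$.

The involution $\sigma_3$ exchanges $T_+$ and $T_-$, so $\sigma_3\iota$ acts on $T_+$ by $\theta\mapsto-\theta$. For $j=1,2$, the involution $\sigma_j$ preserves $T_+$ and is given by
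\[
x_j\longmapsto\frac{\cos a_j\sin\theta_3+i\sin a_j}{\cos a_j\sin\theta_3-i\sin a_j}\cdot\frac1{x_j}.
\]
So the restriction of $f$ to $X(\R)$ has a lift $G_a=\id+2a+O(\eps)$ on $B_1$, uniformly in $a$. All these involutions preserve the holomorphic $2$-form of $Y$ up to sign. Thus $f$ preserves the probability measure proportional to $|\partial H/\partial\theta_3|^{-1}d\theta_1d\theta_2$.

Write $[G_a]=\id+\beta(a)$. The map $\beta$ is continuous, and $\beta(a)=2a+O(\eps)$. For small $\eps$, the map $a\mapsto a+(\alpha-\beta(a))/2$ sends $\mathcal Q$ into itself. Brouwer's theorem gives $a\in\mathcal Q$ with $\beta(a)=\alpha$. For this parameter $\|G_a-\id-\alpha\|_1=O(\eps)$, and Theorem \ref{thC} follows from Lemmas \ref{kam} and \ref{entropy}.

By Cantat's classification \cite{Can}, a projective surface with an automorphism of positive entropy is either rational, or a blow-up of a K3, Enriques or abelian surface to which the automorphism descends. In the abelian case the linear part has an eigenvalue of modulus greater than $1$, so the Fatou set is empty. The other three cases occur, by Theorem \ref{thA}, by \cite{Cao} and by Theorem \ref{thC}. This proves the corollary. \qed

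\subsection{Proof of Theorem \ref{thD}}

If $e^{i\theta}$ is transcendental, then $(X,f)$ moves in an algebraic family along which the multiplier varies. We show that the sphere imposes an identity between periods on this family, and that this identity is incompatible with monodromy.

\smallskip
\emph{Reductions.}
If $X$ is an Enriques surface, choose a point of its K3 cover above the given fixed point, and lift $f$ and the real structure so that they fix it. The lifts commute, and the second is an involution. The real component through this point covers $S$ and is orientable, so it is a sphere. It lies in the Fatou set. We may thus assume that $X$ is a K3 surface and that $S$ is a sphere.

Let $\Omega$ be a nonzero real holomorphic $2$-form; it restricts to an area form on $S$. We use the results of \cite[\S2]{Mo}. After replacing $f$ by an iterate and $\theta$ by the corresponding multiple, we have $f^*\Omega=\Omega$ and $f|_S=r_\theta$, where $(r_u)_{u\in\R/2\pi\Z}$ is a faithful real-analytic circle action. This action has two fixed points $p_\pm$, at which $f$ is linearizable. It preserves $\Omega$, since $r_\theta$ generates a dense subgroup.

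Assume that $\zeta=e^{i\theta}$ is transcendental. The data $X,f,\Omega,p_\pm$ are defined over a finitely generated $\Q$-algebra $\Lambda\subset\R$. After localizing, $\Lambda$ is smooth, $\Lambda[\zeta]$ is \'etale over $\Lambda$, and we have a smooth projective family of K3 surfaces $(X_b,f_b,\Omega_b,p_\pm(b))$. Let $B$ be the connected component of $(\operatorname{Spec}\Lambda[\zeta])(\C)$ that contains the point $b_0$ given by the inclusion in $\C$.

The multiplier $\zeta(b)$ of $f_b$ at $p_+(b)$ is an invertible regular function on $B$. It is not constant, because $B$ is defined over $\overline\Q$ and $\zeta(b_0)$ is transcendental. The Birkhoff invariants of $f_b$ at $p_+(b)$, that is, the nonlinear coefficients of its area-preserving normal form, are given by elements of the fraction field of $\Lambda[\zeta]$. They vanish at $b_0$, where $f$ is linearizable. Since evaluation at $b_0$ is injective on this field, they vanish identically.

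\smallskip
\emph{Two periods.}
Choose a path $\gamma$ from $p_-$ to $p_+$ in $S$, and a $2$-chain $\Delta$ in $S$ with $\partial\Delta=f(\gamma)-\gamma$. Deform $S$, $\gamma$ and $\Delta$ with $b$, keeping these boundary conditions, and put
\[
\Pi(b)=\int_{S_b}\Omega_b,\qquad A(b)=\int_{\Delta_b}\Omega_b .
\]
Note that $\Pi(b_0)\neq0$. Let $V$ be the $\Q$-vector space of germs at $b_0$ of periods $\int_c\Omega_b$, with $c\in H_2(X(\C),\Q)$.

The function $A$ is holomorphic. To see this, extend the forms $\Omega_b$ to a smooth $(2,0)$-form $\widetilde\Omega$ on the total space. Both $d\widetilde\Omega$ and $f^*\widetilde\Omega-\widetilde\Omega$ lie in the ideal generated by the $(1,0)$-forms of the base, so Stokes' formula shows that $dA$ has type $(1,0)$.

The germ $A$ can be continued along every path in $B$. A loop $g\in\pi_1(B,b_0)$ replaces $(\gamma,\Delta)$ by another pair $(\gamma',\Delta')$ in $X(\C)$. Since $X(\C)$ is simply connected, $\gamma'-\gamma=\partial C$ for some chain $C$. Then $\Delta'-\Delta-f(C)+C$ is a cycle, and $f^*\Omega=\Omega$ gives
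\begin{equation}\label{monA}
gA-A\in V .
\end{equation}

\begin{lemm}\label{action}
For a suitable orientation of $S$ and a suitable branch of $\nu=\frac1{2\pi i}\log\zeta$, we have $A=\nu\,\Pi$ near $b_0$.
\end{lemm}

\begin{proof}
The real points of $\operatorname{Spec}\Lambda$ near $b_0$ form a totally real submanifold of maximal dimension. It therefore suffices to prove that $A/\Pi-\nu$ vanishes to infinite order along every real-analytic arc $b(x)$ of real parameters with $b(0)=b_0$. Along such an arc we take $S_b$ to be the nearby real sphere. By Moser's argument, we identify $(S_b,\Omega_b/\Pi(b))$ analytically with $(S,\Omega/\Pi(b_0))$. We obtain an analytic family $f_x$ of area-preserving diffeomorphisms of $S$, with $f_0=r_\theta$.

We claim that for every $n\geq1$, after an analytic family of area-preserving changes of coordinates, $f_x=r_{\theta(x)}+O(x^n)$ for some polynomial $\theta(x)$. This is clear for $n=1$. If it holds for $n$, the term of order $n$ is the Hamiltonian vector field of an analytic function $h$ on $S$. Let $\bar h$ be the average of $h$ under the circle action. The Fourier components of $h$ decay exponentially on a complex neighbourhood of $S$, and $\theta$ is Diophantine. So $h-\bar h=k\circ r_\theta-k$ with $k$ analytic. Conjugating by the Hamiltonian flow of $k$ at time $\pm x^n$ replaces $h$ by $\bar h$.

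Let $J$ be the Hamiltonian of the circle action, normalized by $J(p_+)=0$. Near $p_+$ we have $\bar h=\psi(J)$ with $\psi$ analytic. Modulo $x^{n+1}$, the map $f_x$ is there the rotation by the variable angle $\theta(x)+x^n\psi'(J)$. Its Birkhoff invariants vanish, so $\psi'$ is constant. By analytic continuation $\bar h$ is an affine function of $J$ on all of $S$. The term of order $n$ can thus be absorbed in $\theta(x)$, which proves the claim.

The number $A/\Pi$ modulo $\Z$ and the multiplier at $p_+$ are invariant under area-preserving conjugacy, and depend smoothly on the map. For the rotation $r_u$ they equal $u/2\pi$ and $e^{iu}$, with suitable orientations. Hence $A/\Pi-\nu=O(x^n)$ for every $n$.
\end{proof}

\emph{Monodromy.}
We use two theorems of Deligne on smooth projective families over a smooth algebraic base \cite[\S\S4.1--4.2]{De}. The monodromy representation on rational cohomology is semisimple, and the Hodge components of an invariant class are flat.

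We have $g\nu=\nu+n_g$ with $n_g\in\Z$. Some $n_g$ is nonzero, because $\zeta:B\to\C^*$ is a nonconstant algebraic map. The space $W=\{w\in V:\nu w\in V\}$ is invariant under monodromy. Let $e\in\Hom(W,V)$ be the inclusion, and let $m_\nu\in\Hom(W,V)$ be multiplication by $\nu$. Then $e$ is invariant and $g\cdot m_\nu=m_\nu+n_ge$. The representation $\Hom(W,V)$ is semisimple. If $W\neq0$, it therefore has an invariant linear form taking the value $1$ at $e$, which forces $n_g=0$ for all $g$. Hence $W=0$.

On the other hand, Lemma \ref{action} and \eqref{monA} give
\[
\nu\,(g\Pi-\Pi)=gA-A-n_g\,g\Pi\in V .
\]
So $g\Pi=\Pi$ for all $g$. By semisimplicity, $\Pi$ is the period of an invariant rational class. Since $\Pi\neq0$, the $(2,0)$-component of the Poincar\'e dual of this class is nonzero. It is flat, so the period map of the family is constant. By the local Torelli theorem, the family is trivial near $b_0$. As $\Aut(X)$ is discrete and $p_+$ is an isolated fixed point, $f_b$ and $p_+(b)$ are constant in this trivialization. Thus $\zeta$ is constant, a contradiction. \qed

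\appendix
\section{Proof of Lemma \ref{kam}}

We use the usual Newton scheme. Let $G=\id+\alpha+u$ be a lift of $g$, with $\|u\|_r\leq\eps$ and $\int u\,dm=0$. Suppose that $1/2\leq r\leq1$ and $0<\delta\leq1/10$. Solve
\[
h(\theta+\alpha)-h(\theta)=u(\theta)-\hat u(0),\qquad \hat h(0)=0,
\]
by Fourier series. We have $|\hat u(k)|\leq\eps e^{-r|k|}$ and $\sqrt{|k|}\leq\delta|k|/2+1/(2\delta)$. It follows that $h$, $Dh$ and $Du$ are bounded on $B_{r-\delta}$ by $M\eps$, where $M=C(\gamma)e^{1/\delta}\geq1$.

Assume that $M^2\eps\leq\delta/10$. Then $\Psi=\id+h$ is injective on $B_{r-\delta}$, and its image contains $B_{r-2\delta}$. So $G'=\Psi^{-1}\circ G\circ\Psi=\id+\alpha+u'$ is defined on $B_{r-3\delta}$. It satisfies
\[
u'(\theta)=\hat u(0)+\big[u(\theta+h(\theta))-u(\theta)\big]-\big[h(\theta+\alpha+u'(\theta))-h(\theta+\alpha)\big].
\]
This gives first $\|u'\|_{r-3\delta}\leq2\eps$, and then $\|u'-\hat u(0)\|_{r-3\delta}\leq3M^2\eps^2$.

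The measure $m'=(\Psi^{-1})_*m$ on $\T^2$ is invariant under $G'$. Since $u'=u\circ\Psi+h-h\circ G'$, we have $\int u'\,dm'=0$. Therefore $|\hat u(0)|\leq3M^2\eps^2$, and
\[
\|u'\|_{r-3\delta}\leq6M^2\eps^2 .
\]

Iterate this step from $r_0=1$, with
\[
\delta_n=\frac1{10(n+1)^2},\qquad r_{n+1}=r_n-3\delta_n>\frac12,\qquad \eps_{n+1}=6M_n^2\eps_n^2 .
\]
As $\log M_n=O((n+1)^2)$, we have $\eps_n\leq(C'\eps_0)^{2^n}$, where $C'$ depends only on $\gamma$. If $\eps_0$ is small in terms of $\gamma$, the condition $M_n^2\eps_n\leq\delta_n/10$ thus holds at every step, and $\eps_n\to0$. Both $h_n$ and $Dh_n$ are bounded by $\delta_n/10$. So $\Psi_0\circ\cdots\circ\Psi_n$ converges on $B_{1/2}$ to a map whose derivative is within $1/2$ of the identity. This map induces a real-analytic diffeomorphism of $\T^2$ that conjugates $\Rot_\alpha$ to $g$. \qed

\end{document}
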